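\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bma}{\mathbf{a}}
\newcommand{\bmb}{\mathbf{b}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[Symbolic Rees rings of monomial curves]{Symbolic Rees rings of monomial curves\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
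Let $P$ be the defining ideal of the monomial curve
$(T^{57},T^{6278},T^{7181},T^{12191})$ over a field $K$.
We prove that the symbolic Rees ring of $P$ is not Noetherian, whatever $K$ is.
Thus Cowsik's question has a negative answer for monomial curves in every positive
characteristic. There are such curves of every embedding dimension at least four,
and there is a binomial ideal of height two in three variables with the same property.
The proof computes a few obstructions in a graded ring given
by $\bQ$-divisors on $\bP^1$.
The case of embedding dimension three, a conjecture of Goto and Watanabe, is not settled here.
\end{abstract}

\section{Introduction}

Let $I$ be an ideal of a polynomial ring $S$ over a field $K$.
The \emph{symbolic power} $I^{(n)}$ is the intersection of the primary components of $I^n$
belonging to the minimal primes of $I$, and
\[
R_s(I)=\bigoplus_{n\ge 0}I^{(n)}t^n\subset S[t]
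\]
is the \emph{symbolic Rees ring} of $I$.
Cowsik~\cite{Cow} asked whether $R_s(P)$ is Noetherian for a prime ideal $P$.
The first counterexample is due to Roberts~\cite{Rob}.

The question has been studied most for \emph{monomial curves}.
For positive integers $a_1,\ldots,a_e$ with greatest common divisor $1$, let
$P_K(a_1,\ldots,a_e)$ be the kernel of the map
\[
K[x_1,\ldots,x_e]\longrightarrow K[T],\qquad x_i\longmapsto T^{a_i}.
\]
In characteristic zero, Goto, Nishida and Watanabe~\cite{GNW} showed that the symbolic Rees ring of
$P_K(25,29,72)$ is not Noetherian. Many further examples were found by
Gonz\'alez and Karu~\cite{GK1}, \cite{GK2} and by He~\cite{He}.

In positive characteristic the rings of \cite{GNW} are Noetherian.
Cutkosky~\cite{Cu} proved that the same holds for $e=3$ whenever the blow-up of $\bP(a_1,a_2,a_3)$
at a general point carries a negative curve other than the exceptional one.
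Goto and Watanabe conjectured that, for $e=3$, the ring is always Noetherian in positive
characteristic (see Conjecture~1.3 in \cite{ST}).
The published counterexamples in positive characteristic are of other kinds.
Sannai and Tanaka~\cite{ST} gave, over any field, a prime ideal in twelve variables which defines
the cone over a smooth projective curve.
Castravet, Laface, Tevelev and Ugaglia~\cite{CLTU} found blown-up toric surfaces with
non-polyhedral effective cone, a phenomenon which cannot occur in Picard number two.
The result closest to ours is due to Kurano~\cite{Ku}. He gave a non-prime binomial ideal in three variables whose
symbolic Rees ring is non-Noetherian exactly in characteristics $2$ and $3$.
As far as we know, no monomial curve of any embedding dimension was known to be a
counterexample in any positive characteristic.

We shall give one monomial curve which is a counterexample in all characteristics at once.

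\begin{Theorem}\label{main}
Let $K$ be an arbitrary field.
\begin{enumerate}
\item The symbolic Rees ring of $P_K(57,6278,7181,12191)$ is not Noetherian.
\item For each $e\ge4$, there are infinitely many numerical semigroups with $e$ minimal generators
$a_1,\ldots,a_e$, independent of $K$, such that the symbolic Rees ring of $P_K(a_1,\ldots,a_e)$ is not Noetherian.
\item The symbolic Rees ring of the ideal of $K[x_1,x_2,x_3]$ generated by the $2$-minors of
\[
\begin{pmatrix} x_1^{26}&x_2^{15}&x_3^{11}\\ x_2^{19}&x_3^{4}&x_1^{15}\end{pmatrix}
\]
is not Noetherian.
\end{enumerate}
\end{Theorem}

So the statement conjectured by Goto and Watanabe becomes false, in every characteristic, if we allow
a fourth variable or if we allow non-prime binomial ideals.
We do not decide the conjecture itself (cf.\ Remark~\ref{three}).

Our criterion for a ring to be non-Noetherian adapts a lemma of Arai, Echizenya and Kurano~\cite{AEK}, who study a
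$\bZ^n$-graded domain through its ray ideals and through its presentation by $\bQ$-divisors.
For a Noetherian ring, they show that the ray ideal can only become larger on the boundary of a chamber.
We find a boundary ray where this fails.
We reduce the problem on this ray to the computation of a few
obstructions, which are analogues of the classes of Ueda~\cite{Ue}.
The known way of keeping such an obstruction alive in characteristic $p$ is due to
Totaro~\cite{To}. It needs $p$ to divide the order of a normal bundle, so it applies to only finitely
many primes for a given example.
The main new step is an argument for all the remaining primes.

In section~2, we give a criterion for a symbolic Rees ring to be non-Noetherian
(Proposition~\ref{criterion}). We attach a triangle and a graded ring to a rational number
$s=c/d$, and formulate a condition $(*)$ on this ring.

In section~3, we study $(*)$ when $p$ does not divide $d$ (Theorem~\ref{tame}).
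After discarding $p$-th powers, one of the first two obstructions survives unless $p$ divides an
explicit integer.

In section~4, we study $(*)$ when $p$ divides $d$, following Totaro's idea (Theorem~\ref{wild}).
It turns out that, for $s=4/15$, the condition $(*)$ holds over every field.

In section~5, we place the toric surface of the triangle in a weighted projective $3$-space as a
hypersurface of small degree, and prove Theorem~\ref{main}.
Restriction to a subvariety of small degree is also used in \cite{He} and \cite{ST}.

\section{Notation and basic properties}

The letter $K$ always denotes a field, and $p\ge0$ its characteristic.
When $p=0$, the condition $p\mid i$ means $i=0$.

Let $A$ be a $K$-algebra graded by $(\bZ_{\ge0})^2$ with $A_{(0,0)}=K$.
Following \cite{AEK}, we write $C(A)\subset\bR^2$ for the cone spanned by the degrees of the non-zero
homogeneous elements. For $\bma\in\bQ^2\setminus\{0\}$, the \emph{ray ideal} $J_\bma(A)$ is the radical of the ideal
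generated by the homogeneous elements whose degrees lie on $\bR_{>0}\bma$.
The next lemma is the argument of Lemma~6.1 in \cite{AEK}.

\begin{Lemma}\label{ray}
Let $Q$ be a homogeneous prime ideal of $A$, and let $\bma_1,\bma_2,\ldots$ be non-zero rational vectors
converging to a non-zero rational vector $\bma$.
If $J_\bma(A)\subset Q$ and $J_{\bma_j}(A)\not\subset Q$ for all $j$, then $A$ is not Noetherian.
\end{Lemma}

\begin{proof}
Since $A/Q$ is a domain, a non-zero rational vector $\bmb$ lies in $C(A/Q)$ if and only if
$J_\bmb(A)\not\subset Q$. Hence $C(A/Q)$ is not closed.
If $A$ were Noetherian, it would be finitely generated over $K$, and $C(A/Q)$ would be closed.
\end{proof}

Let $S=K[x_1,\ldots,x_e]$ be graded by positive integral weights, and put $S'=S[(x_1\cdots x_e)^{-1}]$.
Let $M\subset\bZ^e$ be a non-zero subgroup consisting of vectors of degree $0$.
Choosing a basis of $M$, we write $K[M]=K[v^{\pm1},w^{\pm1},\ldots]\subset S'$ and put
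$\fm=(v-1,w-1,\ldots)\subset K[M]$.
Let $I$ be a homogeneous ideal of $S$ such that
\begin{equation}\label{lattice}
IS'=\fm S',\ \text{ and no minimal prime of $I$ contains a variable.}
\end{equation}
The ring $S'$ is free over $K[M]$, so $\fm S'$ is generated by a regular sequence and its powers have no embedded primes.
Hence $I^{(n)}=\fm^nS'\cap S$.

We say that $f\in S$ is \emph{$M$-homogeneous} if its exponents lie in one coset $m_0+M$.
Then $I^{(n)}$ is spanned by the $M$-homogeneous $f$ with $f/x^{m_0}\in\fm^n$.
For such an $f$, let $\lambda_n(f)\in K$ be the coefficient of $(v-1)^n$ in the Taylor expansion of
$f/x^{m_0}$ at $(1,\ldots,1)$. It does not depend on the choice of $m_0$ in the coset, and
$\lambda_{n+n'}(ff')=\lambda_n(f)\lambda_{n'}(f')$.

\begin{Proposition}\label{criterion}
Suppose that a positive rational number $\rho$ has the following two properties.
\begin{itemize}
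\item[(a)] If $n>0$ and $f\in I^{(n)}$ is $M$-homogeneous of degree $\rho n$, then $\lambda_n(f)=0$.
\item[(b)] For all integers $n\ge0$ and $N\ge\rho(n+2)$, there is an $M$-homogeneous $f\in I^{(n)}$ of degree $N$ with
$\lambda_n(f)\ne0$.
\end{itemize}
Then $R_s(I)$ is not Noetherian.
\end{Proposition}

\begin{proof}
Grade $A=R_s(I)$ by giving $ft^n$ the degree $(\deg f,n)$.
The rule $ft^n\mapsto\lambda_n(f)\xi^{\deg f}t^n$, for $M$-homogeneous $f$, defines a graded homomorphism
$A\to K[\xi,t]$. Its kernel $Q$ is a homogeneous prime ideal.
By (a), $Q$ contains $J_{(\rho,1)}(A)$.
By (b), $Q$ does not contain $J_{(N/n,1)}(A)$ for $n>0$ and $N=\lceil\rho(n+2)\rceil$.
Now apply Lemma~\ref{ray}.
\end{proof}

From now on, we fix a rational number $s=c/d$ in lowest terms with $0<s<1/2$. In particular $d\ge3$. Put
\[
\Delta=\{(i,j)\in\bR^2\mid si\le j\le si+1-2|i|\}.
\]
This is the triangle with vertices $\pm(1/2,s/2)$ and $(0,1)$.
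We identify $(i,j)\in\bZ^2$ with the monomial $v^iw^j$.
Counting lattice points column by column, as in \cite{GK1}, we obtain the following lemma.

\begin{Lemma}\label{jets}
Let $\Delta'$ be a translate of $\nu\Delta$ by a real vector, where $\nu\ge n+2$.
Then the monomials in $\Delta'$ span $K[v^{\pm1},w^{\pm1}]/(v-1,w-1)^{n+1}$.
\end{Lemma}

\begin{proof}
Let $0\le j\le n$. The abscissas over which the vertical slice of $\Delta'$ has length at least $j+1$
form a closed interval of length $\nu-j-1\ge n-j+1$.
This interval contains $n-j+1$ consecutive integers $i$.
For each of them, a polynomial $v^iw^{e_i}(w-1)^j$ with $e_i\in\bZ$ is supported in $\Delta'$.
These polynomials span the $j$-th graded piece $K[v^{\pm1}]/(v-1)^{n-j+1}$ of the $(w-1)$-adic filtration.
\end{proof}

On the projective line with coordinate $w$, consider the $\bQ$-divisors
\[
D_i=-si\,[0]+(si-2|i|)\,[\infty]\qquad(i\in\bZ).
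\]
Since $D_i+D_{i'}\le D_{i+i'}$, we obtain a ring
\[
B=\bigoplus_{i\in\bZ}B_iv^i,\qquad B_i=H^0(\bP^1\setminus\{1\},\oo_{\bP^1}(D_i)).
\]
Each of its two halves is given by the Demazure construction~\cite{De}, and filtering by the order of the pole at $1$
leads to the multi-section rings $R(\bP^1;D_{\pm1},[1])$ of \cite{AEK}.
Put $z=w-1$ and
\[
\mu_i=\begin{cases}2|i|&\text{if }d\mid i,\\ 2|i|+1&\text{if }d\nmid i.\end{cases}
\]
Rounding down the coefficients of $D_i$, we get
\begin{equation}\label{Bi}
B_i=w^{\lceil si\rceil}z^{-\mu_i}K[z^{-1}].
\end{equation}

We regard $B$ as a subring of $K[v^{\pm1}]((z))$.
For an element $\varphi$ of the latter ring, let $\varphi_{[l]}\in K[v^{\pm1}]$ be the coefficient of $z^{-l}$.
The \emph{pole order} of $\varphi\ne0$ is the largest $l$ with $\varphi_{[l]}\ne0$.
By (\ref{Bi}), every non-constant element of $B$ has positive pole order. Put
\[
\oo=\{\varphi\mid(v-1)^l\text{ divides }\varphi_{[l]}\text{ for all }l>0\}
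=\sum_{l\ge0}z^{-l}(v-1,z)^l\,K[v^{\pm1}][[z]].
\]
This is a subring of $K[v^{\pm1}]((z))$. In the next two sections, we study the condition
\begin{equation*}
B\cap\oo=K. \tag{$*$}
\end{equation*}

\begin{Lemma}\label{rigid}
Assume $(*)$. If $n>0$ and $g\in(v-1,w-1)^n$ is a Laurent polynomial supported in $n\Delta$,
then $g$ is a scalar multiple of $(w-1)^n$.
\end{Lemma}

\begin{proof}
The element $g/z^n$ lies both in $B$ and in $\oo$.
\end{proof}

\begin{Lemma}\label{lead}
Let $l>0$, and let $F\neq0$ be a linear combination of the $v^i$ with $\mu_i\le l$.
If $(v-1)^l$ divides $F$, then $l=2k$ with $d\mid k$, and $F$ is a scalar multiple of $v^{-k}(1-v)^{2k}$.
\end{Lemma}

\begin{proof}
The largest and the smallest exponent of $F$ differ by at least $l$, and all exponents satisfy $2|i|\le\mu_i\le l$.
Hence these two exponents are $\pm l/2$, and $\mu_{l/2}=l$.
\end{proof}

\section{The case where $p$ does not divide $d$}

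This section is devoted to the following theorem.

\begin{Theorem}\label{tame}
The condition $(*)$ holds in each of the following cases:
\begin{enumerate}
\item $p=0$;
\item $p>0$, and $p$ does not divide $d\,(d-2c)\,(d^3-4cd^2+2c^2d-4c^3)$;
\item $p=7$ and $s=4/15$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $K$ is perfect.
Suppose that $\varphi=\sum_i\varphi_iv^i\in B\cap\oo$ is not constant.

For a rational number $a$ whose denominator is not divisible by $p$, the binomial coefficients $\binom ar$ make sense in $K$.
We put $w^a=\sum_r\binom arz^r\in K[[z]]$. The usual rules $w^aw^b=w^{a+b}$ and
$dw^a/dz=aw^{a-1}$ hold. Put $V=vw^s$.
Since $(V-1,z)=(v-1,z)$ in $K[v^{\pm1}][[z]]$, the ring $\oo$ has the same description in the variables $V$ and $z$.
We have $\varphi=\sum_i\psi_iV^i$, where
\[
\psi_i=w^{-si}\varphi_i\in N_i:=w^{\varepsilon_i}z^{-\mu_i}K[z^{-1}],\qquad
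\varepsilon_i=\lceil si\rceil-si .
\]
The space $N_i$ is stable under $w\,d/dz$, because
\[
w\frac{d}{dz}(w^\varepsilon z^{-j})=(\varepsilon-j)w^\varepsilon z^{-j}-jw^\varepsilon z^{-j-1}.
\]

Let $\varphi^\flat=\sum_i\psi_i^\flat V^i$ be obtained from $\varphi$ by deleting all the terms $V^iz^j$ with
$p\mid i$ and $p\mid j$. Thus
\begin{equation}\label{flat}
\psi_i^\flat=\psi_i\ \text{ if }p\nmid i,\qquad
w\frac{d\psi_i^\flat}{dz}=w\frac{d\psi_i}{dz}\in N_i\ \text{ for all }i.
\end{equation}
We have $\varphi^\flat\in\oo$. Indeed, if $p\nmid l$, the coefficient of $z^{-l}$ is unchanged.
If $l>0$ and $p\mid l$, then $(V-1)^l$ is a polynomial in $V^p$, and the deletion is linear over $K[V^{\pm p}]$.

We may assume that $\varphi^\flat\neq0$. This is clear if $p=0$.
If $p>0$ and $\varphi^\flat=0$, then $\varphi_i=0$ for $p\nmid i$ and $d\varphi_i/dw=0$ for $p\mid i$.
So $\varphi$ is the $p$-th power of a rational function, which lies in $B\cap\oo$ by the definitions of these rings.
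We replace $\varphi$ by this root. The pole order drops, so the process stops.

\begin{Claim}\label{order}
If $\psi_i^\flat\ne0$, then its pole order $l_i$ satisfies $l_i\ge\mu_i$ and $l_i>0$.
\end{Claim}

If $p\nmid i$, this follows from $\psi_i^\flat\in N_i$. Assume $p\mid i$. Then $p\nmid l_i$, so $l_i\ne2|i|$.
Moreover $w\,d\psi_i^\flat/dz$ is an element of $N_i$ of pole order $l_i+1$, whence $l_i\ge\mu_i-1$.
If $d\nmid i$, this says $l_i\ge2|i|$. If $d\mid i$, the same inequality follows from
$\psi_i\in z^{-2|i|}K[z^{-1}]$.
In both cases $l_i\ge2|i|+1$, and Claim~\ref{order} is proved.

\vspace{2mm}

Let $l>0$ be the pole order of $\varphi^\flat$.
By Claim~\ref{order} and Lemma~\ref{lead}, we have $l=2k$ with $d\mid k$, and after scaling
the coefficient of $z^{-l}$ in $\varphi^\flat$ is $V^{-k}(1-V)^l$.
The term $V^{-k}z^{-l}$ has not been deleted, so
\[
p\nmid k .
\]
By Claim~\ref{order}, $\psi_i^\flat=0$ for $|i|>k$.
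Therefore $G=z^lV^k\varphi^\flat$ is a polynomial in $V$ of degree at most $l$ over $K[[z]]$.
Put $G^*(V)=V^lG(1/V)$, and write
\[
G=\sum_mU_mV^m,\quad G^*=\sum_mU_m^*V^m,\quad
U_m=\sum_rU_{m,r}z^r,\quad U^*_m=\sum_rU^*_{m,r}z^r .
\]
Then $U_m=z^l\psi^\flat_{-k+m}$ and $U_m^*=z^l\psi^\flat_{k-m}$.
Since $p\nmid k$ and $N_{\pm k}=z^{-l}K[z^{-1}]$, we have $U_0=U_0^*=1$.

Let $1\le m<1/s$; this includes $m=1,2$.
Then $\mu_{\pm(k-m)}=l-2m+1$, $\varepsilon_{-k+m}=1-ms$ and $\varepsilon_{k-m}=ms$.
Hence (\ref{flat}) gives the following statements for both
$(U,\varepsilon)=(U_m,1-ms)$ and $(U,\varepsilon)=(U_m^*,ms)$. Here $U'=dU/dz$.
\begin{itemize}
\item[(I$_m$)] If $p\nmid k-m$, then $w^{-\varepsilon}U$ is a polynomial in $z$ of degree at most $2m-1$.
\item[(II$_m$)] In all cases, $w^{1-\varepsilon}(zU'-lU)$ is a polynomial in $z$ of degree at most $2m$.
\end{itemize}

Next we use $\varphi^\flat\in\oo$. Note that $l\ge2d\ge6$.
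For $0\le r\le6$, the coefficient of $z^r$ in $G$ is $(1-V)^{l-r}Q_r$, where $Q_r\in K[V]$ has degree at most $r$.
The coefficient of $z^r$ in $G^*$ is then $(1-V)^{l-r}Q_r^*$, where $Q_r^*=(-1)^rV^rQ_r(1/V)$.
Since $U_0=U_0^*=1$, both $Q_r$ and $Q_r^*$ are divisible by $V$ for $r\ge1$. Thus
\begin{gather*}
Q_0=1,\qquad Q_1=0,\qquad Q_2=U_{1,2}V,\qquad Q_3=U_{1,3}V-U^*_{1,3}V^2,\\
Q_4=U_{1,4}V+\beta V^2+U^*_{1,4}V^3\quad\text{for some }\beta\in K.
\end{gather*}
Comparing the coefficients of $V$ and $V^2$, we obtain
\begin{gather}
U_{1,0}=-l,\qquad U_{1,1}=0,\qquad U_{1,2}=U_{1,2}^*,\label{r1}\\
U_{2,0}=\tbinom l2,\qquad U_{2,1}=0,\qquad U_{2,2}=-(l-2)U_{1,2},\label{r2}\\
U_{2,3}=-U^*_{1,3}-(l-3)U_{1,3},\label{r3}\\
U_{2,4}+(l-4)U_{1,4}=U^*_{2,4}+(l-4)U^*_{1,4},\label{r4}
\end{gather}
and the same relations with $U$ and $U^*$ interchanged.

\begin{Claim}\label{first}
If $p\nmid k-1$, then $1-2s=0$ in $K$.
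\end{Claim}

Here $p\ne2$, since $p$ divides neither $k$ nor $k-1$. By (I$_1$) and (\ref{r1}),
\begin{equation}\label{U1}
U=-l\,w^\varepsilon(1-\varepsilon z)\quad\text{for }(U,\varepsilon)=(U_1,1-s),\ (U_1^*,s).
\end{equation}
The coefficient of $z^2$ in this series is $k\varepsilon(\varepsilon+1)$. Hence
\[
0=U_{1,2}-U^*_{1,2}=k\bigl((1-s)(2-s)-s(1+s)\bigr)=2k(1-2s).
\]
This proves Claim~\ref{first}.

\begin{Claim}\label{second}
If $p\mid k-1$, then $1-4s+2s^2-4s^3=0$ in $K$.
\end{Claim}

In this case $p>0$, and we have $l=2$ and $\binom l2=k(2k-1)=1$ in $K$.
The fractions with denominator $2$ or $3$ below are computed in $\bQ$. Their values are $p$-integral, and are then mapped to $K$.

By (\ref{r1}),
\[
zU_1'-lU_1=4+U_{1,3}z^3+2U_{1,4}z^4+\cdots,
\]
and similarly for $U_1^*$.
By (II$_1$), the product of this series with $w^s$ has no terms in $z^3$ and $z^4$. Therefore
\[
U_{1,3}=-4\binom s3,\qquad
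2U_{1,4}=4s\binom s3-4\binom s4=\frac{(s+1)s(s-1)(s-2)}2 .
\]
For $U_1^*$ we obtain the same formulas with $1-s$ in place of $s$.
The last expression is invariant under $s\mapsto1-s$, so $2U_{1,4}=2U_{1,4}^*$.
Then (\ref{r4}) gives $U_{2,4}=U^*_{2,4}$.
By (\ref{r2}) and (\ref{r3}), we have
\[
U_2=1+\delta z^3+U_{2,4}z^4+\cdots,\qquad U_2^*=1-\delta z^3+U_{2,4}z^4+\cdots,
\]
where
\[
\delta=U_{1,3}-U^*_{1,3}=-\frac{2s(1-s)(1-2s)}3 .
\]
Since $p\nmid k-2$, we may apply (I$_2$). Taking the coefficients of $z^4$, we find
\[
U_{2,4}-(1-2s)\delta+\binom{2s-1}4=0,\qquad U_{2,4}+2s\delta+\binom{-2s}4=0 .
\]
The difference of these equations is
\begin{align*}
0&=-\delta+\binom{2s-1}4-\binom{-2s}4\\
&=\frac{2s(1-s)(1-2s)}3+\frac{(1-4s)(4s^2-2s+3)}3=1-4s+2s^2-4s^3 .
\end{align*}
This proves Claim~\ref{second}.

\vspace{2mm}

Claims~\ref{first} and \ref{second} give a contradiction in the cases (1) and (2).
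In the rest of the proof, let $p=7$ and $s=4/15$.
Then $1-4s+2s^2-4s^3=-1/3375$, so $7\nmid k-1$ by Claim~\ref{second}.

Modulo $z^7$, the series $w^a$ depends only on the image of $a$ in $K$, and $s=1/2$ in $K$.
Note also that $3<1/s$.
So, modulo $z^7$, the exponents $\varepsilon$ for $m=1,2,3$ may be taken to be
\[
\tfrac12,\ 0,\ -\tfrac12\quad\text{for }U_m,\qquad\qquad \tfrac12,\ 1,\ \tfrac32\quad\text{for }U_m^* .
\]
By (\ref{U1}),
\begin{equation}\label{U17}
U_1\equiv U_1^*\equiv-l\,w^{1/2}(1-z/2)=l(-1+3z^2-z^3+\cdots)\pmod{z^7}.
\end{equation}
By (\ref{r2}), (\ref{r3}) and (\ref{r4}),
\[
U_2\equiv U_2^*\equiv\tbinom l2-3l(l-2)z^2+l(l-2)z^3+U_{2,4}z^4\pmod{z^5}.
\]

Assume $7\nmid k-2$. Then (I$_2$) for $U_2$ gives $U_{2,4}=0$, and (I$_2$) for $U_2^*$ gives
\[
0=-l(l-2)-3l(l-2)+\tbinom l2=k(15-7l)=k
\]
in $K$. This is a contradiction.

Hence $7\mid k-2$, and $l=4$ in $K$.
Then $zU_2'-lU_2$ and $z(U_2^*)'-lU_2^*$ have no term in $z^4$.
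So (II$_2$) shows that the coefficients of $z^5$ and $z^6$ vanish in both $U_2$ and $U_2^*$.
Thus $U_m\equiv U_m^*\pmod{z^7}$ for $m=0,1,2$.
This means that $Q_r-Q_r^*$ is divisible by $V^3$ for $r\le6$.
The involution $Q\mapsto(-1)^rV^rQ(1/V)$ changes the sign of $Q_r-Q_r^*$.
It follows that $Q_r=Q_r^*$ for all $r\le6$, and so
\[
U_3\equiv U_3^*\pmod{z^7}.
\]
For $r\le5$, the equality $Q_r=Q_r^*$ shows that $E_r=(1-V)^{4-r}Q_r$ is a polynomial with $V^4E_r(1/V)=E_r$.
(For $r=5$, note that $Q_5(1)=0$.)
Moreover $(1-V)^{l-r}Q_r\equiv E_r\pmod{V^7}$. Hence $U_{3,r}=U_{1,r}$ for $r\le5$.
By (\ref{U17}), there is $\gamma\in K$ such that
\[
U_3\equiv U_3^*\equiv-4w^{1/2}(1-z/2)+\gamma z^6\pmod{z^7}.
\]
Since $7\nmid k-3$, we may apply (I$_3$).
The coefficient of $z^6$ in $w^{1/2}U_3$ is $\gamma$, and that in $w^{-3/2}U_3^*$ is $\gamma-6$.
They cannot both vanish. This finishes the proof of Theorem~\ref{tame}.
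\end{proof}

\section{The case where $p$ divides $d$}

We now treat the primes dividing $d$. The principle is that of Totaro~\cite{To}: the Frobenius images of the first obstruction
lie in distinct degrees, and so they cannot cancel.
For blown-up toric surfaces, see also Kurano~\cite{Ku}.

\begin{Theorem}\label{wild}
Assume that $p$ is an odd prime dividing $d$, and that $d$ is not a power of $p$. Then $(*)$ holds.
\end{Theorem}

\begin{proof}
For $k>0$ and $\varphi\in K[v^{\pm1}]((z))$, consider the rational function
\[
g=v^k(1-v)^{-2k}\varphi_{[2k]} .
\]
Let $\res_k(\varphi)$ be the constant term of the Laurent expansion of $g$ at $v=\infty$,
minus the constant term of its expansion at $v=0$.
The map $\res_k$ is $K$-linear, and it has the following properties.
\begin{itemize}
\item[(i)] If $\varphi\in\oo$, then $\res_k(\varphi)=0$. Indeed, $g$ is a Laurent polynomial.
\item[(ii)] If $\varphi\in B$ has pole order at most $2k$ and $d\nmid k$, then $\res_k(\varphi)=0$.
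Indeed, $\varphi_{[2k]}$ involves only the $v^i$ with $|i|<k$, so $g$ vanishes at $0$ and $\infty$.
\item[(iii)] We have $\res_{pk}(\varphi^p)=\res_k(\varphi)^p$.
\end{itemize}

Define $\theta=\sum_{|i|\le d}\theta_iv^i$ by
\[
\theta_{\pm d}=w^{\pm c}z^{-2d},\qquad
\theta_i=w^{\lceil si\rceil}(\alpha_i+\beta_iz)z^{-2d}\quad(|i|<d).
\]
It lies in $B$ by (\ref{Bi}). We choose $\alpha_i,\beta_i\in K$ so that
\begin{equation}\label{theta}
\theta_{[2d]}=v^{-d}(1-v)^{2d},\qquad\theta_{[2d-1]}=-c\,v^{-d}(1-v)^{2d-1}(1+v).
\end{equation}
This is possible, because the coefficients of $v^{\pm d}$ in (\ref{theta}) agree with those prescribed by $\theta_{\pm d}$.

\begin{Claim}\label{residue}
We have $\res_{d-1}(\theta)=4c-2d$, which is not zero in $K$.
\end{Claim}

Write $\theta_{[2d-2]}=\sum_if_iv^i$. By definition,
\[
\res_{d-1}(\theta)=f_{d-1}-f_{-d+1}+(2d-2)(f_d-f_{-d}).
\]
We have $f_d-f_{-d}=\binom c2-\binom{-c}2=-c$.
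If $w^h(\alpha+\beta z)=u_0+u_1z+u_2z^2+\cdots$, then $u_2=hu_1-\binom{h+1}2u_0$.
By (\ref{theta}), the triple $(h,u_0,u_1)$ is $(c,-2d,-c(2d-2))$ for $i=d-1$, and
$(1-c,-2d,c(2d-2))$ for $i=-d+1$. Hence
\begin{align*}
f_{d-1}&=-c^2(2d-2)+dc(c+1),\\
f_{-d+1}&=c(1-c)(2d-2)+d(1-c)(2-c).
\end{align*}
Substituting these values, we get $4c-2d$.
It is not zero in $K$, since $p\mid d$ and $p\nmid2c$. This proves Claim~\ref{residue}.

\vspace{2mm}

For a positive integer $m=up^j$ with $p\nmid u$, put $\kappa(m)=p^j(du-1)$.
Since $p\nmid du-1$, the map $\kappa$ is injective.
Since $d$ has a prime factor other than $p$, we have $d\nmid\kappa(m)$.

\begin{Claim}\label{powers}
The element $\theta^m$ is the sum of an element of $\oo$ and an element of pole order at most $2\kappa(m)$.
Moreover $\res_{\kappa(m)}(\theta^m)\ne0$.
\end{Claim}

Write $\theta=\theta'+\theta''$, where $\theta'=\theta_{[2d]}z^{-2d}+\theta_{[2d-1]}z^{-2d+1}\in\oo$.
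Then $\theta^u-\theta'^{\,u}$ has pole order at most $2(du-1)$, and its coefficient of $z^{-2(du-1)}$ is
$u\,(\theta_{[2d]})^{u-1}\theta_{[2d-2]}$.
Hence $\res_{du-1}(\theta^u)=u\res_{d-1}(\theta)\ne0$.
Taking $p^j$-th powers and using (iii), we obtain Claim~\ref{powers}.

\vspace{2mm}

Suppose that $\varphi\in B\cap\oo$ is not constant.
Choose a polynomial $F$ in one variable over $K$ such that the pole order $l$ of $\psi=\varphi-F(\theta)\in B$ is minimal.
Here we put $l=0$ if $\psi$ is constant.
Let $\kappa$ be the maximum of $\kappa(m)$ over the exponents $m>0$ occurring in $F$, and put $\kappa=0$ if $F$ is constant.

We have $l>2\kappa$. This is clear if $F$ is constant.
Otherwise $\res_\kappa(\psi)\ne0$ by (i), Claim~\ref{powers} and the injectivity of $m\mapsto\kappa(m)$.
Since $d\nmid\kappa$, the inequality follows from (ii).

By Claim~\ref{powers}, $\psi$ is the sum of an element of $\oo$ and an element of pole order at most $2\kappa$.
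Hence $(v-1)^l$ divides $\psi_{[l]}$.
By Lemma~\ref{lead}, $l=2dm$ for some $m>0$, and $\psi_{[l]}$ is a scalar multiple of $(\theta^m)_{[l]}$.
Subtracting that multiple of $\theta^m$ from $\psi$ lowers the pole order. This contradicts the choice of $F$.
\end{proof}

\begin{Corollary}\label{all}
For $s=4/15$, the condition $(*)$ holds over every field.
For $s=1/4$, it holds over every field of characteristic other than $2$.
\end{Corollary}

\begin{proof}
For $(c,d)=(4,15)$, the integer in Theorem~\ref{tame} (2) is $15\cdot7\cdot(-1)$.
The prime $7$ is covered by Theorem~\ref{tame} (3), and the primes $3$ and $5$ by Theorem~\ref{wild}.
For $(c,d)=(1,4)$, the integer is $4\cdot2\cdot4$.
\end{proof}

\begin{Remark}
Blow up the toric surface of $\Delta$ at the identity of the torus, and let $C$ be the strict transform of the curve $w=1$.
Then $C^2=0$, and $(*)$ says that no multiple of $C$ moves.
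So, for $s=4/15$, one divisor on one rational surface is nef and not semi-ample in every characteristic.
\end{Remark}

\section{Non-Noetherian symbolic Rees rings}

In this section we prove Theorem~\ref{main}.
Put $q=2d^2$, and $|X|=X_1+X_2+2X_3$ for $X\in\bR^3$. Consider the vectors
\[
\ell_1=(-2d+c,\ 2d+c,\ -c),\qquad\ell_2=(-d,-d,d).
\]
They lie in $\Lambda_0=\{X\in\bZ^3\mid|X|=0\}$.
Using $X_1$ and $X_3$ as coordinates on $\Lambda_0$, we see that $\Lambda=\bZ\ell_1+\bZ\ell_2$ has index $q$ in $\Lambda_0$.

For $X\in\bR^3$ with $|X|>0$, put
\[
\Delta(X)=\{(i,j)\in\bR^2\mid X+i\ell_1+j\ell_2\in(\bR_{\ge0})^3\}.
\]
A direct check shows that $\Delta(d\nu,d\nu,0)=\nu\Delta$.
Therefore $\Delta(X)$ is a translate of $\frac{|X|}{2d}\Delta$ for every $X$.

\begin{Theorem}\label{binomial}
Assume $(*)$. Let $I\subset K[x_1,x_2,x_3]$ be the ideal generated by the $2$-minors of
\[
\begin{pmatrix} x_1^{2d-c}&x_2^{d}&x_3^{d-c}\\ x_2^{d+c}&x_3^{c}&x_1^{d}\end{pmatrix}.
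\]
Then $R_s(I)$ is not Noetherian.
\end{Theorem}

\begin{proof}
Give the variables the weights $1,1,2$.
Up to sign and monomial factors, the minors are $x^{\ell_1}-1$, $x^{\ell_2}-1$ and $x^{\ell_1+\ell_2}-1$.
The only prime containing $I$ and a variable is $(x_1,x_2,x_3)$, and it is not minimal over $I$.
Hence (\ref{lattice}) holds with $M=\Lambda$, $v=x^{\ell_1}$ and $w=x^{\ell_2}$.
We apply Proposition~\ref{criterion} with $\rho=2d$.

The polynomials with exponents in $X+\Lambda$, divided by $x^X$, are exactly the Laurent polynomials supported in $\Delta(X)$.
So (b) follows from Lemma~\ref{jets} with $X=(N,0,0)$.
To prove (a), we may replace $f$ by $f^q$. Then the exponents of $f$ lie in $(dn,dn,0)+\Lambda$,
and $\lambda_n(f)=0$ by Lemma~\ref{rigid}.
\end{proof}

The ideal $I$ is not prime, because $\Lambda\ne\Lambda_0$. A fourth variable allows us to remove the torsion of $\bZ^3/\Lambda$.

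\begin{Theorem}\label{curve}
Assume $(*)$. Let $b_1,b_2,b_3$ be pairwise coprime positive integers, all prime to $q$. Put
\[
a_1=b_2b_3,\qquad a_2=b_1b_3,\qquad a_3=2b_1b_2,\qquad a_4=\frac{a_1+a_2+a_3}q .
\]
Suppose that
\begin{itemize}
\item[(i)] $a_4$ is an integer,
\item[(ii)] $b_1X_1\equiv b_2X_2\equiv b_3X_3\pmod q$ for $X=\ell_1$ and for $X=\ell_2$, and
\item[(iii)] $qa_4\le b_1b_2b_3/d$.
\end{itemize}
Then the symbolic Rees ring of $P=P_K(a_1,a_2,a_3,a_4)$ is not Noetherian.
\end{Theorem}

\begin{proof}
Give $x_i$ the weight $a_i$. The weights have greatest common divisor $1$.
Let $M\subset\bZ^4$ be the group of all vectors of degree $0$. Then $P$ satisfies (\ref{lattice}), and
$M$-homogeneous simply means homogeneous.
Put $\rho=b_1b_2b_3/d$, and define $\Phi:\bZ^4\to\bQ^3$ by
\[
\Phi(m)=\left(\frac{qm_1+m_4}{b_1},\ \frac{qm_2+m_4}{b_2},\ \frac{qm_3+m_4}{b_3}\right).
\]
The kernel of $\Phi$ is generated by $h=(-1,-1,-1,q)$, and we have
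\begin{equation}\label{degree}
|\Phi(m)|=2d\cdot\deg(m)/\rho .
\end{equation}

\begin{Claim}\label{image}
\begin{enumerate}
\item We have $\Phi(M)=\Lambda$.
\item For $m\in\bZ^4$, we have $\Phi(m)\in(\bR_{\ge0})^3$ if and only if $m+\bZ h$ meets $(\bZ_{\ge0})^4$.
\end{enumerate}
\end{Claim}

Let $m\in M$ and $X=\Phi(m)$. Then $|X|=0$ and $b_iX_i\in\bZ$ for each $i$.
Since the $b_i$ are odd and pairwise coprime, $X$ is integral.
Hence $\Phi(M)$ is the group of those $X\in\Lambda_0$ which satisfy the congruences in (ii).
It contains $\Lambda$. It is contained in the kernel of the map $\Lambda_0\to\bZ/q\bZ$ given by $b_1X_1-b_3X_3$.
This map is onto, and $\Lambda$ has index $q$. So (1) follows.

In (2), the ``if'' part is clear. For the converse, add a multiple of $h$ so that $0\le m_4<q$.
Then $qm_i+m_4\ge0$ forces $m_i\ge0$ for $i=1,2,3$. This proves Claim~\ref{image}.

\vspace{2mm}

Choose a basis of $M$ consisting of preimages of $\ell_1$ and $\ell_2$ together with $h$. Write correspondingly
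\[
K[M]=K[v^{\pm1},w^{\pm1},y^{\pm1}],\qquad y=x_4^q/(x_1x_2x_3).
\]
Let $m_0\in\bZ^4$ have degree $N>0$. By Claim~\ref{image},
\begin{equation}\label{restrict}
\{(f/x^{m_0})|_{y=1}\mid f\in S_N\}\ \text{ is the span of the monomials in }\Delta(\Phi(m_0)).
\end{equation}
By (\ref{degree}), this triangle is a translate of $(N/\rho)\Delta$.
We now verify the conditions of Proposition~\ref{criterion}.

Let $f\in P^{(n)}$ have degree $\rho n$, where $n>0$. Replacing $f$ by a power, we may assume that $2d\mid n$.
Take $m_0=\frac n{2d}(b_1,b_2,0,0)$. It has degree $\rho n$, and $\Phi(m_0)=(dn,dn,0)$.
Then $(f/x^{m_0})|_{y=1}$ is supported in $n\Delta$ and lies in $(v-1,w-1)^n$.
By Lemma~\ref{rigid}, it is a scalar multiple of $(w-1)^n$. So $\lambda_n(f)=0$, and (a) holds.

Let $N\ge\rho(n+2)$, and let $m_0$ have degree $N$. For $0\le j\le n$, put $N_j=N-jqa_4$.
By (iii), we have $N_j\ge\rho(n-j+2)$.
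The space $S_N/x^{m_0}$ contains
\[
\frac{(x_4^q-x_1x_2x_3)^jS_{N_j}}{x^{m_0}}=(y-1)^j\,\frac{S_{N_j}}{x^{m_0-j(1,1,1,0)}} .
\]
By (\ref{restrict}) and Lemma~\ref{jets}, this subspace maps onto the $j$-th graded piece
$K[v^{\pm1},w^{\pm1}]/(v-1,w-1)^{n-j+1}$ of the $(y-1)$-adic filtration of $K[M]/\fm^{n+1}$.
Hence $S_N/x^{m_0}$ maps onto $K[M]/\fm^{n+1}$.
Choose $f\in S_N$ with $f/x^{m_0}\equiv(v-1)^n\pmod{\fm^{n+1}}$.
Then $f\in P^{(n)}$ and $\lambda_n(f)=1$, so (b) holds.
\end{proof}

\begin{Example}\label{numbers}
(1) Let $s=4/15$. Then $q=450$, $\ell_1=(-26,34,-4)$ and $\ell_2=(-15,-15,15)$.
Take $(b_1,b_2,b_3)=(43,73,167)$. We obtain
\[
(a_1,a_2,a_3,a_4)=(12191,\ 7181,\ 6278,\ 57).
\]
Modulo $450$, the three products in (ii) are all congruent to $232$ for $\ell_1$, and to $255$ for $\ell_2$.
Condition (iii) reads $25650\le524213/15$, which is true.

(2) Let $s=1/4$. Then $q=32$, $\ell_1=(-7,9,-1)$ and $\ell_2=(-4,-4,4)$.
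Take $(b_1,b_2,b_3)=(23,7,33)$. Modulo $32$, the products in (ii) are congruent to $31$ for $\ell_1$, and to $4$ for $\ell_2$.
Condition (iii) reads $1312\le5313/4$, which is true.
By Corollary~\ref{all}, the symbolic Rees ring of $P_K(231,759,322,41)$ is not Noetherian whenever $p\ne2$.
\end{Example}

To increase the embedding dimension, we use the standard gluing of numerical semigroups.

\begin{Lemma}\label{glue}
Let $b$ be an odd element of the semigroup generated by $a_1,\ldots,a_e$.
Put $P=P_K(a_1,\ldots,a_e)$ and $P'=P_K(2a_1,\ldots,2a_e,b)$.
If $R_s(P)$ is not Noetherian, then neither is $R_s(P')$.
\end{Lemma}

\begin{proof}
Let $x^m\in S=K[x_1,\ldots,x_e]$ be a monomial of degree $b$, and put
$\tilde S=S[x_{e+1}]/(x_{e+1}^2-x^m)$. This ring is free over $S$.
Since $T^b$ is not a square in $K(T)$, the ideal $P\tilde S$ is prime, and its inverse image in $S[x_{e+1}]$ is $P'$.
By flatness, $(P\tilde S)^{(n)}=P^{(n)}\tilde S$.
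The image of $P'^{(n)}$ in $\tilde S$ is contained in the left-hand side and contains the right-hand side.
Hence $R_s(P')$ maps onto $R_s(P)\otimes_S\tilde S$.
The latter ring is faithfully flat over $R_s(P)$, so it is not Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $s=4/15$, so that $(*)$ holds by Corollary~\ref{all}.
Then (1) follows from Theorem~\ref{curve} and Example~\ref{numbers} (1), and (3) follows from Theorem~\ref{binomial}.

It remains to prove (2). The hypotheses of Theorem~\ref{curve} still hold if we replace $b_3=167$ by any larger prime congruent to $167$
modulo $450$. Indeed, (i) and (ii) depend only on residues, and (iii) says $1/b_1+1/b_2+2/b_3\le1/15$.
For $b_3=167+450j$, the weights are
\[
(a_1,a_2,a_3,a_4)=(73b_3,\ 43b_3,\ 6278,\ 57+116j).
\]
These four numbers generate their semigroup minimally.
Indeed, $a_4$ is the smallest of them for $j=0$, and in general it is smaller than $a_1$ and $a_2$.
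If $a_4$ were a multiple of $a_3$, then $b_1$ would divide $a_1=qa_4-a_2-a_3$, which is false.
Modulo $b_i$, we have $qa_4\equiv a_i$, and the other two of $a_1,a_2,a_3$ vanish.
So an expression of $a_i$ ($i\le3$) in terms of the other generators would use $a_4$ a number $u$ of times, with $u\equiv q\pmod{b_i}$.
Likewise, if $a_{i'}$ ($i'\le3$, $i'\neq i$) is used $u_{i'}$ times, then $u+qu_{i'}\equiv0\pmod{b_{i'}}$.
Thus the vector $m\in M$ of this relation has $m_i=-1$, all its other entries are non-negative, and $m_4=u>0$.
Its image $X=\Phi(m)$ lies in $\Lambda$, has its two coordinates $X_{i'}$ positive, and satisfies $X_i>-q/b_i$.
For $X=\alpha\ell_1+\beta\ell_2$, we have
\[
X_2-X_1=60\alpha,\qquad X_1+X_2+2X_3=0,\qquad X_3=15\beta-4\alpha .
\]
Since $q/b_i<11$, we get $|X_1|,|X_2|\le20$, so $\alpha=0$.
Then $X=\beta(-15,-15,15)$ has a coordinate at most $-15$, which is impossible.
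This gives infinitely many examples with $e=4$.

Finally, suppose that $a_1,\ldots,a_e$ are minimal generators, and that $b$ is an odd element of their semigroup different from all $a_i$.
Then $2a_1,\ldots,2a_e,b$ are minimal generators again.
So (2) follows from Lemma~\ref{glue} by induction on $e$.
\end{proof}

\begin{Remark}\label{three}
The proof rests on a curve of self-intersection zero on a blown-up toric surface.
Our surface is a quotient of $\bP(1,1,2)$ by a group scheme of order $q$, and is not a weighted projective plane.
To attack the conjecture of Goto and Watanabe in the same way, one would need an irreducible curve of
self-intersection zero on the blow-up of $\bP(a_1,a_2,a_3)$ at a general point, with $a_1,a_2,a_3$ pairwise coprime.
We know of no such curve except for the weights $(1,1,1)$.
\end{Remark}

\end{document}
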